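\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
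\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Witten Index in the Presence of Flat Directions]
{On the Witten Index in the Presence of Flat Directions:
An $n$-Dimensional Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Witten index of Witten's supersymmetric quantum mechanics
on $\bbR^n$ without assuming that the supercharge is Fredholm. Let $D_f$
be the operator $e^{-f}de^f+e^fd^*e^{-f}$, acting from even to odd forms,
and put $H_1=D_f^*D_f$, $H_2=D_fD_f^*$. We assume only that the smooth
function $f$ has bounded third derivatives and is definable in an
o-minimal structure. In particular, $f$ may be any polynomial of degree
at most three, however singular its flat directions are. We prove that for
every $t>0$,
\begin{equation*}
\int_{\bbR^n} dx\,\big[\tr e^{-tH_1}(x,x)-\tr e^{-tH_2}(x,x)\big]
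=\Big(\frac t\pi\Big)^{n/2}\int_{\bbR^n}dx\,
\det(\nabla^2f)\,e^{-t|\nabla f|^2},
\end{equation*}
both integrals being absolutely convergent. Consequently, the Witten index
exists, and it is the mean of the Fredholm indices of the neighboring
operators,
\begin{equation*}
W_s(D_f)=\frac1{|\bbS^{n-1}|}\int_{\bbS^{n-1}}d\omega\,
\lim_{\varepsilon\downarrow0}\ind\big(D_{f-\varepsilon\omega\cdot x}\big).
\end{equation*}
Every real number occurs. For Wess--Zumino quantum mechanics with an
arbitrary cubic superpotential the index is an integer, equal up to sign
to the degree of the gradient map.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

The starting point of this paper is \cite{CGLPSZ16}, where the Witten
index of a non-Fredholm Dirac operator in $1+1$ dimensions is computed.
Its authors emphasize a problem left open by the foundational papers
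\cite{BGGSS87}, \cite{GS88}: to find a wide class of non-Fredholm
operators, particularly in higher dimensions, whose Witten index can be
calculated.

We first recall the answer for the model operator $D=d/ds+A(s)$, where the
self-adjoint operators $A(s)$ have asymptotes $A_\pm$. Put $H_1=D^*D$ and
$H_2=DD^*$. Under suitable trace class conditions,
\begin{equation}\label{1.1}
\tr\big(e^{-tH_1}-e^{-tH_2}\big)
=\Big(\frac t\pi\Big)^{1/2}\int_\bbR d\nu\,\xi(\nu;A_+,A_-)\,e^{-t\nu^2},
\quad t>0,
\end{equation}
where $\xi$ is the spectral shift function. The semigroup regularized
Witten index is the limit of \eqref{1.1} as $t\to\infty$. If $\xi$ has
one-sided limits at zero, then
\begin{equation}\label{1.2}
W_s(D)=[\xi(0_+;A_+,A_-)+\xi(0_-;A_+,A_-)]/2
\end{equation}
(see \cite{Pu08}, \cite{CGPST17}, \cite{CLPS22}). This theory has been
applied to massless Dirac operators $A_\pm$ in all dimensions
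\cite{CGLNSZ23}. F\"urst \cite{Fu23}, \cite{Fu24}, \cite{Fu25} has extended
it to Callias-type operators over an odd-dimensional base, for potentials
whose derivatives decay like $|x|^{-1}$.

The operator for which the index was introduced \cite{Wi82a}, \cite{Wi82b}
is of a different kind. It is the supercharge $D_f$ associated with a
superpotential $f\colon\bbR^n\to\bbR$, and its Hamiltonian is the Witten
Laplacian. If $n=1$, then $D_f=d/dx+f'$ is a scalar model operator. If
$|\nabla f|$ tends to infinity and dominates the higher derivatives of $f$,
then the spectrum is discrete and the index is well understood; see
\cite{Ge87}, \cite{JLL87}, \cite{KL91}, \cite{DY23}. Many superpotentials
of physical interest satisfy neither condition. They have \emph{flat
directions}, that is, unbounded sets along which $\nabla f$ stays bounded.
The basic example is $f={\rm Re}(z_1z_2z_3)$ on $\bbC^3$. Supersymmetry
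cancels the transversal zero-point energy along flat directions, and the
essential spectrum typically reaches zero, as in \cite{dWLN89}.

A heuristic reduction of the path integral to constant paths \cite{GIM83}
expresses the index as a finite-dimensional integral. With flat directions
present, this reduction cannot be taken for granted, since the trace may
diverge or receive contributions from infinity. Estimating such
contributions is the main difficulty in the work of Yi \cite{Yi97} and
Sethi and Stern \cite{SS98} on a gauged model. The flat directions may form
a variety of any dimension with complicated singularities, so that no
single operator describes the situation at infinity. To our knowledge,
there has been no general theorem in this setting, not even one asserting
that the Witten index exists.

We prove such a theorem. It contains the $n$-dimensional analogs of
\eqref{1.1} and \eqref{1.2}, with the topological degree of $\nabla f$ in
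the role of the spectral shift function. It makes no assumption on the
critical set of $f$, on the spectrum, or on threshold resonances. It
covers all polynomials of degree at most three, and hence the quantum
mechanical reductions of all renormalizable Wess--Zumino models. It also
covers many-body superpotentials such as $\ln\sum_je^{b_j\cdot x}$, whose
Hessian does not decay. The main result is stated in part IV of the next
section.

\section{The Strategy Employed and Statement of Results}\label{s2}

$\mathbf{I}$. {\bf The operator.} The following assumption is in force
throughout.

\begin{hypothesis}\label{h2.1}
The function $f\in C^\infty(\bbR^n)$ is real-valued, its partial
derivatives of order three are bounded, and it is definable in an
o-minimal expansion of the real field.
\end{hypothesis}

Definability is recalled in Appendix \ref{sA}. It holds for polynomials,
and more generally for functions built from polynomials by finitely many
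algebraic operations, exponentials, logarithms, and arctangents. We write
\begin{equation}
V=\nabla f,\qquad A=\nabla^2f,\qquad f_c(x)=f(x)-c\cdot x,\quad c\in\bbR^n,
\end{equation}
and fix a Lipschitz constant $M\geq1$ of $A$.

Let $a_j^*$ denote exterior multiplication by $dx_j$. In
$L^2(\bbR^n;\Lambda^*\bbC^n)$ we consider
\begin{align}
Q_f&=e^{-f}de^f+e^fd^*e^{-f}
=\sum_j\big[(a_j^*-a_j)\partial_j+(a_j^*+a_j)V_j\big],\label{2.2}\\
Q_f^2&=-\Delta+|V|^2-\tr A+2\sum_{j,k}A_{jk}a_j^*a_k.\label{2.3}
\end{align}
Both operators are essentially self-adjoint on $C_0^\infty$ by \cite{Ch73}.
Let $D_f$ be the part of $Q_f$ that maps even forms to odd forms, and put
$H_1=D_f^*D_f$ and $H_2=D_fD_f^*$, so that $Q_f^2=H_1\oplus H_2$. The heat
kernels of $H_1$ and $H_2$ are smooth. As in \cite{Ca78} and
\cite[Sect.~14]{GW16}, we take the matrix trace before integrating, and
define
\begin{align}
\Psi_t(x)&=\tr e^{-tH_1}(x,x)-\tr e^{-tH_2}(x,x),\\
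W_s(D_f)&=\lim_{t\to\infty}\int_{\bbR^n}dx\,\Psi_t(x).\label{2.5}
\end{align}
Whenever $e^{-tH_1}-e^{-tH_2}$ is trace class, the integral in \eqref{2.5}
is its trace.

\smallskip
$\mathbf{II}$. {\bf The neighboring Fredholm operators.} For a regular
value $c$ of $V$, put
\begin{equation}
\deg(c)=\sum_{x\colon V(x)=c}\sgn\det A(x),
\end{equation}
and put $\deg(c)=0$ for the critical values, which form a null set. By
(D3) in Appendix \ref{sA}, $\deg$ is a bounded definable function. We
construct a closed null set $\Sigma\subset\bbR^n$ outside of which
$D_{f_c}$ is Fredholm. Here it is essential that $V$ is a gradient.

\smallskip
$\mathbf{III}$. {\bf Periodic solutions.} The integral of $\Psi_{1/2}$ is
the expected signed number of periodic solutions of
\begin{equation}\label{2.7}
\dot X+V(X)=w,
\end{equation}
where $w$ is white noise on the circle $\bbT=\bbR/\bbZ$, provided that the
expected unsigned number is finite. This interpretation is due to Nicolai
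\cite{Ni80}, Parisi and Sourlas \cite{PS82}, and Cecotti and Girardello
\cite{CG83}. Getzler \cite{Ge87} made it rigorous under growth conditions.

We prove that the expected unsigned number is finite even when there are
flat directions. The Hessian is frozen at the mean $x$ of the loop $X$.
The equation then depends on $x$ only through bounded definable functions,
and a B\'ezout-type volume bound takes the place of decay estimates along
the flat directions. We also prove that the signed number equals
$\deg(\ol w)$ almost surely, where $\ol w$ is the mean of the noise.

\smallskip
$\mathbf{IV}$. {\bf The main result.}

\begin{theorem}\label{t2.2}
Assume Hypothesis \ref{h2.1}. Then the following assertions hold:\\
$(i)$ There is a closed definable null set $\Sigma\subset\bbR^n$ such that
$D_{f_c}$ is Fredholm for all $c\notin\Sigma$. If, in addition, $c$ is a
regular value of $V$, then $\ind(D_{f_c})=\deg(c)$.\\
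$(ii)$ For every $t>0$ one has $\Psi_t\in L^1(\bbR^n)$ and
\begin{align}
\int_{\bbR^n}dx\,\Psi_t(x)
&=\Big(\frac t\pi\Big)^{n/2}\int_{\bbR^n}dc\,\ind(D_{f_c})\,e^{-t|c|^2}
\label{2.8}\\
&=\Big(\frac t\pi\Big)^{n/2}\int_{\bbR^n}dx\,\det(A(x))\,e^{-t|V(x)|^2}.
\label{2.9}
\end{align}
$(iii)$ The Witten index of $D_f$ exists, and
\begin{equation}\label{2.10}
W_s(D_f)=\frac1{|\bbS^{n-1}|}\int_{\bbS^{n-1}}d\omega\,
\lim_{\varepsilon\downarrow0}\ind\big(D_{f_{\varepsilon\omega}}\big).
\end{equation}
If $0\notin\Sigma$, then $W_s(D_f)=\ind(D_f)$.
\end{theorem}

If $n=1$ and $f'$ has finite limits $A_\pm$, then
$\deg=\xi(\,\cdot\,;A_+,A_-)$ a.e.\ and $\bbS^0=\{\pm1\}$. In this case
\eqref{2.8} and \eqref{2.10} reduce to \eqref{1.1} and \eqref{1.2}.

\smallskip
$\mathbf{V}$. {\bf Outline of the exposition.} Section \ref{s3} proves
part $(i)$. Section \ref{s4} relates $\Psi_t$ to \eqref{2.7}, and Section
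\ref{s5} contains the main estimate. Part $(ii)$ is proved in Section
\ref{s6}. Part $(iii)$ and the applications are in Section \ref{s7}.
Appendix \ref{sA} collects the facts on definable functions that we use.

\smallskip
$\mathbf{VI}$. {\bf Notation.} We write $\langle x\rangle=(1+|x|^2)^{1/2}$,
and $\partial_v$ denotes the derivative with respect to $x$ in the
direction $v\in\bbR^n$. The mean of a function or distribution $h$ on
$\bbT$ is $\ol h$. Constants $C$ may change from line to line. In Section
\ref{s5} they depend only on $f$.

\section{The Exceptional Set $\Sigma$ and the Fredholm Operators $D_{f_c}$}
\label{s3}

For $x\in\bbR^n$, let $\cK(x)$ be the convex hull of the possibly empty set
\begin{equation}
\big\{V(x')\,\big|\,|x'-x|\leq|x|^{1/20},\ |V(x')|\leq|x|^{9/10}\big\},
\end{equation}
and put
\begin{equation}
\Sigma=\Big\{c\in\bbR^n\,\Big|\,
\liminf_{|x|\to\infty}\dist(c,\cK(x))=0\Big\}.
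\end{equation}
The next lemma is in the spirit of the Sard theorems at infinity in
\cite{Br88} and \cite{KOS00}. The new feature is that convex hulls are
allowed.

\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.1}. Then $\Sigma$ is closed, definable, and of
measure zero.
\end{lemma}

\begin{proof}
The set $\Sigma$ is clearly closed, and it is definable by
Carath\'eodory's theorem. By (D2) it suffices to show that it contains no
ball. Suppose that it contains a ball $U$.

For $c\in U$, the function $u\mapsto\inf_{|x|=u}\dist(c,\cK(x))$ is
definable. Since its lower limit at infinity is zero, it tends to zero. By
definable choice there are definable functions $x$, $y_j$, $\theta_j$ of
$(u,c)$, $0\leq j\leq n$, defined for $c\in U$ and large $u$, such that
\begin{gather}
|x|=u,\quad|y_j|\leq u^{1/20},\quad|V(x+y_j)|\leq u^{9/10},\quad
\theta_j\geq0,\quad\sum_j\theta_j=1,\\
e:=\sum_j\theta_jV(x+y_j)-c\longrightarrow0\quad\text{as }u\to\infty.
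\end{gather}
Put $\Lambda(u,c)=\sum_j\theta_jf(x+y_j)-c\cdot x$. Since
$\sum_jd\theta_j=0$,
\begin{align}
\begin{split}\label{3.5}
d\Lambda&=\sum_j\big[f(x+y_j)-f(x+y_0)\big]d\theta_j
+\sum_j\theta_jV(x+y_j)\cdot dy_j\\
&\quad+e\cdot dx-x\cdot dc.
\end{split}
\end{align}
The trapezoidal rule gives
\begin{equation}
|f(x+y_j)-f(x+y_0)|\leq u^{9/10}|y_j-y_0|+M|y_j-y_0|^3\leq Cu^{19/20}.
\end{equation}
We apply Lemma \ref{lA.1}\,$(i)$ to the bounded functions $\theta_j$,
$u^{-1/20}y_j$, and $x/u$. Then \eqref{3.5} yields, for a.e.\ $c\in U$,
\begin{equation}
\partial_u\Lambda=o(1),\qquad\nabla_c\Lambda=-x+o(u)
\quad\text{as }u\to\infty.
\end{equation}
The first relation gives $\Lambda/u\to0$. Hence $\nabla_c\Lambda=o(u)$ for
a.e.\ $c$, by Lemma \ref{lA.1}\,$(ii)$. This contradicts the second
relation, because $|x|=u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.2}\,$(i)$]
Fix $c\notin\Sigma$, and choose $\delta\in(0,1]$ such that
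$\dist(c,\cK(x))\geq\delta$ for all large $|x|$. Write
$Q_\mu=Q_{\mu f_c}$ for $\mu\geq1$. We claim that there is $R$,
independent of $\mu$, such that
\begin{equation}\label{3.8}
\|Q_\mu\psi\|\geq\tfrac12\mu\delta\|\psi\|,\quad
\psi\in C_0^\infty(\{|x|>R\}).
\end{equation}

For a unit vector $e$, the matrix $\gamma=\sum_je_j(a_j^*+a_j)$ is a
self-adjoint unitary, and $Q_\mu\gamma+\gamma Q_\mu=2\mu\,e\cdot(V-c)$.
Therefore
\begin{equation}\label{3.9}
\mu\,\bigg|\int_{\bbR^n}dx\,(V-c)|\psi|^2\bigg|\leq\|Q_\mu\psi\|\,\|\psi\|.
\end{equation}
Suppose that $\|\psi\|=1$, that $\|Q_\mu\psi\|\leq\mu\delta$, and that
$\psi$ is supported in the ball with center $x_0$ and radius $u^{1/20}$,
where $u=|x_0|$ is large. On this ball $\|A\|\leq Cu$. Hence \eqref{2.3},
applied to $\mu f_c$, gives $\|V\psi\|\leq Cu^{1/2}$.

Let $\chi=\chi_0(u^{-9/10}V)$, where $\chi_0$ is a smooth cutoff supported
in the unit ball and equal to $1$ on the ball of radius $1/2$. The
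restriction of $\psi$ to $\{|V|\geq u^{9/10}/2\}$ has norm at most
$Cu^{-2/5}$, and $|\nabla\chi|\leq Cu^{1/10}$ on the support of $\psi$.
Thus, as $u\to\infty$,
\begin{equation}
\|\chi\psi\|=1-o(1),\qquad\|Q_\mu\chi\psi\|\leq\|Q_\mu\psi\|+o(1).
\end{equation}
The mean of $V$ with respect to the measure $|\chi\psi|^2dx$ belongs to
$\cK(x_0)$. So \eqref{3.9} gives $\|Q_\mu\psi\|\geq(1-o(1))\mu\delta$,
uniformly in $\mu$.

Now choose a partition of unity $\sum_i\chi_i^2=1$ which, near infinity, is
subordinate to balls of this kind and satisfies
$\sum_i|\nabla\chi_i|^2\to0$. Then \eqref{3.8} follows from the
localization formula
\begin{equation}
\|Q_\mu\psi\|^2=\sum_i\|Q_\mu\chi_i\psi\|^2
-\sum_i\big\||\nabla\chi_i|\psi\big\|^2.
\end{equation}
By local compactness, the essential spectrum of $Q_\mu^2$ lies in
$[\mu^2\delta^2/4,\infty)$. In particular, $D_{\mu f_c}$ is Fredholm.

We show next that its index does not depend on $\mu$. Fix $\mu_0\geq1$ and
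a number $\varepsilon\in(0,\delta^2/8)$ that is not an eigenvalue of
$Q_{\mu_0}^2$. Let $P_\mu$ be the spectral projection of $Q_\mu^2$ for
$[0,\varepsilon]$. The index is the rank of $P_\mu$ on even forms minus its
rank on odd forms. As $\mu\to\mu_0$, one has strong resolvent convergence,
so $P_\mu\to P_{\mu_0}$ strongly. If $Q_\mu^2\psi=\lambda\psi$ with
$\lambda\leq\varepsilon$, and if $\chi$ is a bounded Lipschitz cutoff
supported in $\{|x|>R\}$, then
\begin{equation}
\tfrac14\delta^2\|\chi\psi\|^2\leq\|Q_\mu\chi\psi\|^2
=\lambda\|\chi\psi\|^2+\big\||\nabla\chi|\psi\big\|^2.
\end{equation}
Choosing $\chi$ with small gradient and equal to $1$ near infinity, one
sees that the normalized eigenfunctions in question are uniformly small
outside a large ball. They are also locally bounded in $W^{1,2}$, and so
they form a precompact set for $\mu$ near $\mu_0$. Together with strong
convergence, this shows that both ranks are constant near $\mu_0$.

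Finally, let $c$ be a regular value of $V$. Then $f_c$ has finitely many
critical points, all nondegenerate. By \eqref{2.3} and \eqref{3.8}, for
large $\mu$ one has $Q_\mu^2\geq\mu^2/C$ outside fixed small balls around
these points. The harmonic approximation (\cite{Wi82b},
\cite[Ch.~11]{CFKS87}) therefore applies. As $\mu\to\infty$, each critical
point produces exactly one eigenvalue of size $o(\mu)$, in the form degree
given by its Morse index, and the rest of the spectrum lies above $\mu/C$.
Hence the index equals $\deg(c)$.
\end{proof}

\section{The Heat Kernel and Periodic Solutions}\label{s4}

Let $B$ be standard Brownian motion in $\bbR^n$ on $[0,1]$, and let $w$ be
the distribution $\varphi\mapsto\int_0^1\varphi\cdot dB$ on $\bbT$. Then
$\ol w=B(1)$ is a standard Gaussian vector. A \emph{periodic solution} is a
function $X\in C(\bbT;\bbR^n)$ satisfying \eqref{2.7} in the sense of
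distributions. Equivalently,
\begin{equation}\label{4.1}
X(s)=X(1)-\int_0^sds'\,V(X(s'))+B(s),\quad s\in[0,1].
\end{equation}
For $X\in C([0,1];\bbR^n)$, let $U_X$ solve $\dot U_X=-A(X)U_X$,
$U_X(0)=I$, and put
\begin{equation}
\gd(X)=\det(I-U_X(1)),\qquad
\cS(X)=\frac12\int_0^1ds\,\big[|V(X)|^2-\tr A(X)\big].
\end{equation}
A periodic solution is \emph{nondegenerate} if $\gd(X)\neq0$, that is, if
the model operator $d/ds+A(X(s))$ on $\bbT$ has trivial kernel. Let
$\cN_\pm$ be the number of periodic solutions with $\pm\gd(X)>0$, and put
$\cN=\cN_++\cN_-$.

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.1} and suppose that $\bbE\,\cN<\infty$. Then
$\Psi_{1/2}\in L^1(\bbR^n)$ and
\begin{equation}
\int_{\bbR^n}dx\,\Psi_{1/2}(x)=\bbE(\cN_+-\cN_-).
\end{equation}
\end{lemma}

\begin{proof}
Let $\bbE_{x,x'}$ denote expectation for the Brownian bridge from $x$ to
$x'$ in time $1$. The time-ordered exponential of
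$-\sum A_{jk}(X)a_j^*a_k$ is the action of $U_X(1)$ on the exterior
algebra, and its supertrace is $\gd(X)$. So the Feynman--Kac formula gives
\begin{equation}\label{4.4}
\Psi_{1/2}(x)=(2\pi)^{-n/2}\,\bbE_{x,x}\big[e^{-\cS}\gd\big].
\end{equation}
To justify this, apply the formula to the Dirichlet problem on large balls
and pass to the limit. This is permitted because $Q_f^2$ is essentially
self-adjoint and the matrix-valued integrand is bounded by
$\exp(C+C\|X\|_\infty)$.

The rest of the proof is a Kac--Rice argument (cf.\ \cite[Ch.~6]{AW09}).
Let $X^x$ be the solution of $dX=-V(X)ds+dB$ starting at $x$. Put
$\phi(x)=X^x(1)$ on the open set of those $x$ for which $X^x$ exists on
$[0,1]$. Then $\phi$ is smooth, and $D\phi(x)=U_{X^x}(1)$. Let $g$ be a
continuous function on $C([0,1];\bbR^n)$ with values in $[0,1]$, which
vanishes unless $\|X\|_\infty\leq L$ and $|\gd(X)|\geq1/L$. Put
\begin{equation}
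T(v)=\sum_{x\colon\phi(x)=x+v}g(X^x),\quad v\in\bbR^n.
\end{equation}
The points $x$ for which $X^x$ satisfies these two bounds form a compact
set. The difference of two solutions obeys an equation without noise.
Hence, on a ball of fixed radius around each such point, the second
derivatives of $\phi$ and the inverse of $D\phi-I$ are bounded, with
constants that depend only on $L$ and $f$. By the inverse function theorem,
$T$ is continuous and bounded by a nonrandom constant.

For $\rho\in C_0^\infty(\bbR^n)$, the area formula gives
\begin{equation}
\int dv\,\rho(v)T(v)=\int dx\,\rho(\phi(x)-x)\,g(X^x)\,|\gd(X^x)|.
\end{equation}
By the theorems of Girsanov and It\^o, the law of $X^x$ on bounded paths
has density $\exp[f(X(0))-f(X(1))-\cS(X)]$ with respect to Wiener measure.
Taking expectations, one obtains for a.e.\ $v$,
\begin{equation}
\bbE\,T(v)=(2\pi)^{-n/2}e^{-|v|^2/2}\int dx\,e^{f(x)-f(x+v)}\,
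\bbE_{x,x+v}\big[e^{-\cS}|\gd|\,g\big].
\end{equation}
Both sides are continuous in $v$, so the identity holds at $v=0$. Letting
$g$ increase to the indicator function of $\{\pm\gd>0\}$ gives
\begin{equation}
\bbE\,\cN_\pm=(2\pi)^{-n/2}\int dx\,
\bbE_{x,x}\big[e^{-\cS}\max(\pm\gd,0)\big].
\end{equation}
Comparison with \eqref{4.4} completes the proof.
\end{proof}

\section{The Expected Number of Periodic Solutions}\label{s5}

We use the Bessel potential spaces $H^{\sigma,8}$ based on
$L^8(\bbT;\bbR^n)$, and put $E=H^{-5/8,8}$. The embedding
$H^{1/4,8}\subset C(\bbT)$ is continuous, and $L^2\subset E$ is continuous
and dense. Since $B$ is H\"older continuous of every order less than
$1/2$, one has $w\in E$ almost surely. The Cameron--Martin space of $w$ is
$L^2$. Let $P_N$ be the projection onto the Fourier modes $|k|\leq N$, and
put $P_N^\perp=I-P_N$. These projections are uniformly bounded on $E$.

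We write a loop as $X=x+y$, with $x=\ol X$ and $\ol y=0$, and put
\begin{equation}
q(x,y)=V(x+y)-V(x)-A(x)y.
\end{equation}
Then $|q|\leq M|y|^2$ and $\|D_yq\|\leq M|y|$, and $q(x,\cdot\,)$ is a
gradient. Let $G(x)$ be the Fourier multiplier with symbol
$(2\pi ik+A(x))^{-1}$ for $k\neq0$, and $0$ for $k=0$. For any $w\in E$,
equation \eqref{2.7} is equivalent to the pair of equations
\begin{equation}\label{5.2}
V(x)+\ol{q(x,y)}=\ol w,\qquad y=G(x)\big(w-q(x,y)\big).
\end{equation}
The dependence of $G(x)$ on $x$ will be measured by
\begin{equation}
R(x,p)=p\,\big(iI+p^8A(x)\big)^{-1},\quad p\in[-1,1].
\end{equation}
Since $A(x)$ is real symmetric, $\|R\|\leq1$ and $\|\partial_pR\|\leq9$.

\begin{lemma}\label{l5.1}
Uniformly in $x,v\in\bbR^n$ and $N\geq1$,
\begin{align}
\big\|(I+A(x)^2)^{1/16}G(x)h\big\|_\infty&\leq C\|h\|_E,\label{5.4}\\
\big\|G(x)P_N^\perp h\big\|_\infty&\leq CN^{-3/4}\|h\|_\infty,\label{5.5}\\
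\big\|(\partial_vG(x))h\big\|_\infty
&\leq C\max_p\|\partial_vR(x,p)\|\,\|h\|_E.\label{5.6}
\end{align}
\end{lemma}

\begin{proof}
Put $r(\tau)=(i\tau+A(x))^{-1}$ for $|\tau|\geq1$. Then
$\|r(\tau)\|\leq|\tau|^{-1}$ and $r'=-ir^2$. Moreover, $r(-\tau)$ is the
complex conjugate of $r(\tau)$, and
$r(\tau)=\tau^{-7/8}R(x,\tau^{-1/8})$ for $\tau\geq1$. It follows that the
symbols
\begin{equation}
|\tau|^{7/8}(I+A(x)^2)^{1/16}r(\tau),\qquad|\tau|\,r(\tau),\qquad
|\tau|^{7/8}\partial_vr(\tau)
\end{equation}
are bounded, together with $\tau$ times their $\tau$-derivatives. The
bounds are $C$, $C$, and $C\max_p\|\partial_vR(x,p)\|$, respectively. By
the Marcinkiewicz multiplier theorem, the corresponding operators are
bounded on $L^8$ with the same bounds. Thus the operators in \eqref{5.4}
and \eqref{5.6} map $E$ to $H^{1/4,8}$, and $G(x)$ maps $L^8$ to
$H^{1,8}$. It remains to note that $P_N^\perp$ has norm at most $CN^{-3/4}$
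as a map from $H^{1,8}$ to $H^{1/4,8}$.
\end{proof}

By \eqref{5.4} we can fix $\varepsilon_0>0$ such that
$M\|G(x)h\|_\infty\leq1/2$ for all $x$ whenever
$\|h\|_E\leq\varepsilon_0$. We measure the size of the noise by
\begin{equation}
\kappa(w)=\inf\big\{\|h\|_{L^2}\,\big|\,\|w-h\|_E\leq\varepsilon_0\big\}.
\end{equation}
The function $\kappa$ is finite, convex, and even on $E$, and
$\kappa(w+h)\leq\kappa(w)+\|h\|_{L^2}$. By Gaussian concentration
\cite{Bo75},
\begin{equation}\label{5.9}
\bbP(\kappa(w)\geq r)\leq Ce^{-r^2/4},\quad r\geq0.
\end{equation}

\begin{lemma}\label{l5.2}
Let $K\geq2$, and let $w\in E$ satisfy $\kappa(w)<K$. Then every periodic
solution $X=x+y$ of \eqref{2.7} satisfies
\begin{equation}\label{5.10}
\|y\|_\infty\leq3K,\qquad|V(x)|\leq CK^2,\qquad
\|V(X)\|_\infty\leq CK^2\langle x\rangle^{7/8}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=h+w_0$, with $\|h\|_{L^2}<K$ and $\|w_0\|_E\leq\varepsilon_0$.
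Put $z=G(x)w_0$ and $u=y-z$. Then $M\|z\|_\infty\leq1/2$, the function $u$
belongs to $W^{1,2}$ and has mean zero, and
\begin{equation}
\dot u+A(x)u+q(x,u+z)=h+\text{const}.
\end{equation}
We multiply by $\dot u$ and integrate over $\bbT$. The constant contributes
nothing. Neither do $A(x)u$ and $q(x,u)$, because both are gradients in
$u$. Since $|q(x,u+z)-q(x,u)|\leq M|z|(|u|+|z|)$, one obtains
\begin{equation}
\|\dot u\|_{L^2}\leq K+\tfrac12\big(\|u\|_{L^2}+\tfrac12\big).
\end{equation}
As $\|u\|_\infty\leq\|\dot u\|_{L^2}$, this gives
$\|y\|_\infty\leq2K+1\leq3K$.

Next, $\|w\|_E\leq CK$ and $\|q(x,y)\|_\infty\leq CK^2$. The first equation
in \eqref{5.2} therefore gives the bound on $V(x)$. The second equation,
\eqref{5.4}, and $\|A(x)\|\leq C\langle x\rangle$ give
$\|A(x)y\|_\infty\leq CK^2\langle x\rangle^{7/8}$. This proves the last
bound in \eqref{5.10}.
\end{proof}

We now come to the main estimate.

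\begin{theorem}\label{t5.3}
Assume Hypothesis \ref{h2.1}. Then, almost surely, all periodic solutions
are nondegenerate. Moreover, $\bbE\,\cN<\infty$.
\end{theorem}

\begin{proof}
\emph{Step 1: Reduction to finite dimensions.} Fix an integer $K\geq2$.
Choose $\chi\in C_0^\infty(\{|y|<5\})$ with $\chi=1$ for $|y|\leq4$, and
put $q_K(x,y)=\chi(y/K)q(x,y)$. Then
\begin{equation}
|q_K|\leq CK^2,\qquad\|D_yq_K\|\leq CK.
\end{equation}
Let $N=\lceil C_1K^{4/3}\rceil$. By \eqref{5.5}, we can fix $C_1$ so that
$y\mapsto G(x)P_N^\perp q_K(x,y)$ has Lipschitz constant at most $1/2$ on
$C(\bbT;\bbR^n)$.

Let $Z=P_NL^2$, with the $L^2$-norm. Its dimension is $m=n(2N+1)$. Let
$Z_0\subset Z$ be the subspace of functions with mean zero. We split
$w=w'+w''$, where $w'=P_Nw$. Then $w'$ is a standard Gaussian vector in
$Z$, independent of $w''$. Fix $w''$. For $(x,\zeta)\in\bbR^n\times Z_0$,
the equation
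\begin{equation}\label{5.14}
y=G(x)\big(\zeta+w''-P_N^\perp q_K(x,y)\big)
\end{equation}
has a unique solution $y(x,\zeta)\in C(\bbT;\bbR^n)$, and this solution is
$C^1$ in $(x,\zeta)$. Define a map between $m$-dimensional spaces by
\begin{equation}
\cF\colon\bbR^n\times Z_0\to Z,\qquad
\cF(x,\zeta)=V(x)+\zeta+P_Nq_K(x,y(x,\zeta)).
\end{equation}

Suppose that $\kappa(w)<K$ and that $X=x+y$ is a periodic solution. By
Lemma \ref{l5.2}, $q=q_K$ near the values of $y$. Put
$\zeta=P_N(\dot y+A(x)y)$. Projecting \eqref{2.7} by $P_N^\perp$ and by
$P_N$ gives
\begin{equation}
y=y(x,\zeta),\qquad\cF(x,\zeta)=w'.
\end{equation}
In particular, $(x,\zeta)$ determines $X$. The same computation for the
linearized equation shows that $(x,\zeta)$ is a critical point of $\cF$ if
$X$ is degenerate. The theorems of Sard and Fubini, applied for each $K$,
now prove the first assertion.

If $\kappa(w)<K$, then $\|w''\|_E\leq CK$ and
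$\|w'\|_{L^2}\leq K+CN^{5/8}\leq CK$. Together with \eqref{5.10}, this
shows that $(x,\zeta)$ belongs to the set
\begin{equation}\label{5.17}
\Omega_K\times\big\{\|\zeta\|_{L^2}\leq C_2K^2\big\},\qquad
\Omega_K=\big\{x\in\bbR^n\,\big|\,|V(x)|\leq C_2K^2\big\},
\end{equation}
for a suitable constant $C_2$. When there are flat directions, $\Omega_K$
is unbounded and may have infinite volume.

\smallskip
\emph{Step 2: The Jacobian of $\cF$.} For
$p=(p_0,p')\in[-1,1]\times[-1,1]^n$, let $g(x,p)$ be the vector whose
components are the real and imaginary parts of the entries of
\begin{equation}
R(x,p_0),\qquad K^{-2}V(x),\qquad K^{-2}q(x,5Kp').
\end{equation}
This is a definable family with parameter $K$. On
$\Omega_K\times[-1,1]^{n+1}$, both $g$ and $D_pg$ are bounded independently
of $K$. Put $|v|_x=\max_{j,p}|\partial_vg_j(x,p)|$. Lemma \ref{lA.2}
provides a function $J$ with
\begin{equation}\label{5.19}
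\int_{\Omega_K}dx\,J(x)\leq C,
\end{equation}
such that $|\det(\ell_1,\dots,\ell_n)|\leq J(x)$ for all covectors
satisfying $|\ell_i(v)|\leq|v|_x$.

Assume that $\|w''\|_E\leq CK$ and that $(x,\zeta)$ lies in the set
\eqref{5.17}. The argument of $G(x)$ in \eqref{5.14} then has $E$-norm at
most $CK^2$. Also $|\partial_vq_K(x,y)|\leq K^2C|v|_x$ for every $y$. We
differentiate \eqref{5.14} and use Lemma \ref{l5.1} and the contraction
property. This gives
\begin{equation}
\|D_\zeta y\|_{Z_0\to C(\bbT)}\leq C,\qquad
\|\partial_vy\|_\infty\leq CK^2|v|_x,
\end{equation}
and hence
\begin{equation}
\|D_\zeta\cF\|\leq CK,\qquad\|\partial_v\cF\|_{L^2}\leq CK^3|v|_x.
\end{equation}
Regard $D_x\cF$ as a map into an $n$-dimensional subspace of $Z$ that
contains its range. In an orthonormal basis of this subspace, its rows are
covectors bounded by $CK^3|v|_x$. So its determinant is at most
$(CK^3)^nJ(x)$ in absolute value. Hadamard's inequality for the remaining
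$m-n$ columns yields
\begin{equation}
|\det D\cF(x,\zeta)|\leq(CK)^{3m}J(x).
\end{equation}
We integrate over the set \eqref{5.17}, and use the area formula and
\eqref{5.19}. The result is that, for every $w''$,
\begin{equation}\label{5.23}
\int_{\{w'\in Z\,|\,\kappa(w'+w'')<K\}}dw'\,\cN(w'+w'')
\leq(CK)^{5m}\leq\exp\big(CK^{4/3}\ln K\big).
\end{equation}

\smallskip
\emph{Step 3: Summation over $K$.} Since $w''+w'$ and $w''-w'$ both have
the law of $w$, convexity of $\kappa$ gives
$\bbP(\kappa(w'')\geq r)\leq2\,\bbP(\kappa(w)\geq r)$. Consider the event
$\{K-2\leq\kappa(w)<K\}$, and put $r=K/2-1$. On this event, either
$\|w'\|_{L^2}\geq r$ or $\kappa(w'')\geq r$. In the first case the Gaussian
density of $w'$ is at most $e^{-r^2/2}$. In the second case we bound this
density by $1$ and apply \eqref{5.9} to the expectation over $w''$. Thus
\eqref{5.23} implies
\begin{equation}
\bbE\,\cN\leq C\sum_{K\geq2}
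\exp\Big(CK^{4/3}\ln K-\tfrac14(K/2-1)^2\Big)<\infty.
\end{equation}
\end{proof}

\section{The Computation of the Heat Trace}\label{s6}

\begin{theorem}\label{t6.1}
Assume Hypothesis \ref{h2.1}. Then $\cN_+-\cN_-=\deg(\ol w)$ almost surely.
\end{theorem}

\begin{proof}
By Lemma \ref{l3.1} and Theorem \ref{t5.3}, the following conditions hold
almost surely: $w\in E$, the vector $c=\ol w$ is a regular value of $V$
outside $\Sigma$, and all periodic solutions are nondegenerate. Fix such a
$w$, and put $w_\sigma=(1-\sigma)c+\sigma w$ for $\sigma\in[0,1]$. By
convexity, there is $K\geq2$ such that $\kappa(w_\sigma)<K$ for all
$\sigma$.

Let $X=x+y$ be a periodic solution with right-hand side $w_\sigma$.
Integration over $\bbT$ gives
\begin{equation}
c=\int_\bbT ds\,V(X(s)).
\end{equation}
If $|x|$ is large, then \eqref{5.10} gives $\|y\|_\infty\leq|x|^{1/20}$ and
$\|V(X)\|_\infty\leq|x|^{9/10}$, so that $c\in\cK(x)$. Since
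$c\notin\Sigma$, this is impossible for large $|x|$. Hence the periodic
solutions are bounded in $C(\bbT;\bbR^n)$, uniformly in $\sigma$.

By \eqref{4.1}, these solutions are the fixed points of the compact
homotopy
\begin{equation}
(\cT_\sigma X)(s)=X(1)-\int_0^sds'\,V(X(s'))+\sigma B(s)+(1-\sigma)sc
\end{equation}
on $C([0,1];\bbR^n)$. The Leray--Schauder degree of $I-\cT_\sigma$ on a
large ball is therefore independent of $\sigma$.

We compute the local degree at a nondegenerate fixed point $X$. Define
$(L\eta)(s)=\int_0^sds'\,A(X(s'))\eta(s')$, and let $\mathsf e\eta$ be the
constant function with value $\eta(1)$. Then
\begin{equation}
I-D\cT_\sigma(X)=(I+L)\big(I-(I+L)^{-1}\mathsf e\big).
\end{equation}
The first factor has degree $1$, because $L$ is a Volterra operator. For a
constant vector $a$ one has $(I+L)^{-1}a=U_X(\,\cdot\,)a$. So the second
factor is a finite rank perturbation of the identity with determinant
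$\gd(X)$. The local degree is thus $\sgn\gd(X)$, and the total degree at
$\sigma=1$ is $\cN_+-\cN_-$.

At $\sigma=0$ the equation reads $\dot X=-\nabla f_c(X)$. Its periodic
solutions are the constants $x$ with $V(x)=c$. For these,
$\gd=\det(I-e^{-A(x)})$ has the same sign as $\det A(x)$. So the total
degree at $\sigma=0$ is $\deg(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.2}\,$(ii)$]
Lemma \ref{l4.1} and Theorems \ref{t5.3} and \ref{t6.1} show that
$\Psi_{1/2}$ is integrable, and that
\begin{equation}
\int_{\bbR^n}dx\,\Psi_{1/2}(x)=\bbE\deg(\ol w)
=(2\pi)^{-n/2}\int_{\bbR^n}dc\,\deg(c)\,e^{-|c|^2/2}.
\end{equation}
For general $t$, apply this to $f(\lambda\,\cdot\,)$ with
$\lambda=(2t)^{1/2}$. This function again satisfies Hypothesis \ref{h2.1}.
Its heat supertrace at time $1/2$ is $\lambda^n\Psi_t(\lambda x)$, and its
degree function is $\deg(c/\lambda)$. Together with part $(i)$, this proves
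\eqref{2.8}. The integral \eqref{2.9} converges absolutely by (D3), and it
equals \eqref{2.8} by the area formula.
\end{proof}

\section{The Witten Index}\label{s7}

\begin{proof}[Proof of Theorem \ref{t2.2}\,$(iii)$]
By part $(ii)$,
\begin{equation}
\int_{\bbR^n}dx\,\Psi_t(x)
=\pi^{-n/2}\int_{\bbR^n}dc\,\deg\big(t^{-1/2}c\big)\,e^{-|c|^2}.
\end{equation}
Since $\deg$ is bounded and definable, the limit
$\lim_{\varepsilon\downarrow0}\deg(\varepsilon\omega)$ exists for every
$\omega\in\bbS^{n-1}$. By dominated convergence, $W_s(D_f)$ exists and is
the mean of this limit over $\omega$. The union of $\Sigma$ and the set of
critical values of $V$ is a definable null set. Almost every ray from the
origin therefore meets it in a finite set, and \eqref{2.10} follows from
part $(i)$.

If $0\notin\Sigma$, then $D_f$ is Fredholm. Since $D_{f_c}-D_f$ has norm
$|c|$, one has $\ind(D_{f_c})=\ind(D_f)$ for small $c$. This proves the
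last assertion.
\end{proof}

The theorem yields a form of topological invariance that requires no trace
class condition and no rate of decay (cf.\ \cite{GS88}).

\begin{corollary}\label{c7.1}
Suppose that $f$ and $\widetilde f$ satisfy Hypothesis \ref{h2.1}, and that
$\nabla(f-\widetilde f\,)$ tends to zero at infinity. Then the integrals of
their heat supertraces agree for all $t>0$. In particular,
$W_s(D_f)=W_s(D_{\widetilde f})$.
\end{corollary}

\begin{proof}
If $c\notin\Sigma$, then $|V-c|$ is bounded away from zero near infinity.
By homotopy invariance of the Brouwer degree, $\nabla f$ and
$\nabla\widetilde f$ have the same degree over a.e.\ $c$. Now apply
\eqref{2.8}.
\end{proof}

Next we turn to Wess--Zumino quantum mechanics \cite{JLL87}, in which
$f={\rm Re}\,P$ for a polynomial $P$ on $\bbC^k=\bbR^{2k}$. Let $\gm(P)$ be
the number of solutions $z\in\bbC^k$ of $\nabla_zP(z)=c$ for generic
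$c\in\bbC^k$.

\begin{corollary}\label{c7.2}
Let $P$ be any polynomial on $\bbC^k$ of degree at most three, and let
$f={\rm Re}\,P$. Then
\begin{equation}\label{7.2}
W_s(D_f)=\int_{\bbC^k}dx\,\Psi_t(x)=(-1)^k\gm(P),\quad t>0.
\end{equation}
If $P$ is a nonzero homogeneous cubic, then
\begin{equation}\label{7.3}
W_s(D_f)=-2\,\chi\big(\bbC\bbP^{k-1}\setminus(\{P=0\}\cup L)\big),
\end{equation}
where $L$ is a generic hyperplane and $\chi$ is the Euler characteristic.
\end{corollary}

\begin{proof}
The vector $\nabla f$ is the complex conjugate of $\nabla_zP$, and
$\det\nabla^2f=(-1)^k|\det\nabla_z^2P|^2$. Hence $\deg(c)=(-1)^k\gm(P)$ for
a.e.\ $c$, which proves \eqref{7.2}. If $P$ is a homogeneous cubic, then
$\gm(P)$ is twice the degree of the rational self-map of
$\bbC\bbP^{k-1}$ induced by $\nabla_zP$. By a theorem of Dimca and Papadima
\cite[Theorem~1]{DP03}, this degree equals $(-1)^{k-1}$ times the Euler
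characteristic in \eqref{7.3}.
\end{proof}

If $P$ is homogeneous with an isolated critical point, then $\gm(P)$ is its
Milnor number, as in \cite{KL91}. In Corollary \ref{c7.2} the critical set
is unrestricted. For instance, $P=z_1z_2z_3$, and also the determinant on
complex $3\times3$ matrices, both have Witten index $-2$.

For real superpotentials the Witten index need not be an integer.

\begin{example}\label{e7.3}
Let $b_1,\dots,b_k$ be a basis of $\bbR^k$, let $\Gamma$ be the open cone
that it generates, and consider
\begin{equation}
f(x,y)=\frac12\sum_{j=1}^k(b_j\cdot x)\,y_j^2,\quad
(x,y)\in\bbR^k\times\bbR^k.
\end{equation}
The operator $D_f$ is not Fredholm. Indeed, let $\chi_R$ be a dilated bump
function supported in a ball of radius $R$ on which $b_j\cdot x\geq R$ for
all $j$. Then $\psi=\chi_R(x)\prod_j(b_j\cdot x)^{1/4}e^{-f}$ satisfies
$\|D_f\psi\|\leq CR^{-1}\|\psi\|$.

The equation $\nabla f=(c',c'')$ has $2^k$ solutions if $c'\in\Gamma$, and
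none if $c'$ lies outside the closure of $\Gamma$. At each solution, the
determinant of the Hessian has sign $(-1)^k$. Therefore
\begin{equation}
W_s(D_f)=(-2)^k\,\frac{|\Gamma\cap\bbS^{k-1}|}{|\bbS^{k-1}|}.
\end{equation}
For $k=2$ this takes every value in $(0,2)$. By \eqref{2.9}, the Witten
index is multiplicative when superpotentials in separate variables are
added. The superpotentials $0$, $-x^2$, and ${\rm Re}\,z^3$ have indices
$0$, $-1$, and $-2$. Hence every real number is the Witten index of a
polynomial of degree at most three.

If a linear term is added to $f$, then \eqref{2.8} becomes $(-2)^k$ times
the Gaussian measure of a translate of $\Gamma$. Such measures are linear
combinations of the generalized error functions of \cite{ABMP18}.
\hfill$\Diamond$
\end{example}

\begin{example}\label{e7.4}
Let $f(x)=\ln\sum_je^{b_j\cdot x}$, where the convex hull $\Pi$ of the
finitely many vectors $b_j\in\bbR^n$ has interior points. Then $\nabla f$
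is a diffeomorphism onto the interior of $\Pi$, and $\nabla^2f>0$. Hence
$W_s(D_f)$ is the normalized solid angle of the polytope $\Pi$ at the
origin. For $n=1$ one recovers the classical values $0$, $1/2$, and $1$.
\hfill$\Diamond$
\end{example}

\begin{remark}\label{r7.5}
The integral \eqref{2.9} converges for every polynomial $f$. Our proof
uses the bound on the third derivatives in both Sections \ref{s3} and
\ref{s5}, and we do not know whether Theorem \ref{t2.2} holds for all
polynomials of degree four or more. Gauged models such as those of
\cite{Yi97} and \cite{SS98} are not covered either. We also make no claim
about the resolvent regularization, since our bound on $\|\Psi_t\|_{L^1}$
is not uniform in $t$.
\hfill$\Diamond$
\end{remark}

\appendix
\section{Some Facts on Definable Functions}\label{sA}

An o-minimal expansion of the real field is a collection of subsets of the
spaces $\bbR^k$, called definable sets, with the following properties. It
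contains the semialgebraic sets. It is closed under Boolean operations,
products, and coordinate projections. Its subsets of $\bbR$ are the finite
unions of points and intervals. A function is definable if its graph is.
The semialgebraic sets form one such structure. Another is
$\bbR_{\rm an,exp}$, which contains the exponential function and all
restricted analytic functions. We use the following standard facts; see
\cite{vdD98} and \cite{vdDM96}.

\smallskip
\noindent(D1) Derivatives, suprema, and limits of definable functions are
definable. From a definable family of nonempty sets one can choose points
definably.

\smallskip
\noindent(D2) A definable function is $C^1$ outside a closed definable set
with empty interior. A definable set with empty interior has measure zero,
and it meets almost every line in a given direction in a finite set. A
definable function of one variable has one-sided limits in
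$[-\infty,\infty]$ at every point, including $\pm\infty$.

\smallskip
\noindent(D3) The number of isolated points of the members of a definable
family of sets is uniformly bounded. Consequently, for a definable family
of maps $\Phi$ from subsets of $\bbR^k$ to $\bbR^k$, the area formula gives
\begin{equation}\label{A.1}
\int_{\Phi^{-1}(Y)}dx\,|\det D\Phi(x)|\leq C|Y|
\end{equation}
for all Borel sets $Y$, with $C$ depending only on the family.

\begin{lemma}\label{lA.1}
Let $U\subset\bbR^n$ be a ball, and let $h(u,c)$ be a definable function,
defined for each $c\in U$ and all sufficiently large $u$. Then, as
$u\to\infty$:\\
$(i)$ If $h$ is bounded, then $u\partial_uh\to0$ and $\nabla_ch=O(1)$ for
a.e.\ $c\in U$.\\
$(ii)$ If $h\to0$ for a.e.\ $c\in U$, then $\nabla_ch\to0$ for a.e.\
$c\in U$.
\end{lemma}

\begin{proof}
Extend $h$ by zero where it is undefined. By (D2), for a.e.\ $c$ the
function $h$ is $C^1$ near $(u,c)$ for all large $u$. For such $c$, the
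limits of $h$, $u\partial_uh$, and $|\partial_{c_i}h|$ exist in
$[-\infty,\infty]$. A nonzero limit of $u\partial_uh$ would make $h$
unbounded.

Suppose now that $\lim_u|h|<\rho$ for a.e.\ $c$. Apply \eqref{A.1} with
$k=1$ to the maps $c_i\mapsto h(u,c)$, and integrate over the other
coordinates. This gives
\begin{equation}
\int_{\{c\in U\,|\,|h(u,c)|<\rho\}}dc\,|\partial_{c_i}h(u,c)|\leq C\rho,
\end{equation}
with $C$ independent of $u$ and $\rho$. By Fatou's lemma,
$\int_Udc\,\lim_u|\partial_{c_i}h|\leq C\rho$. This proves $(i)$, and
letting $\rho\downarrow0$ proves $(ii)$.
\end{proof}

\begin{lemma}\label{lA.2}
Let a smooth map $g\colon\bbR^n\times[-1,1]^k\to\bbR^l$ and a set
$\Omega\subset\bbR^n$ belong to a fixed definable family. Suppose that
$|g|\leq C_0$ and $\|D_pg\|\leq C_0$ on $\Omega\times[-1,1]^k$. Put
$|v|_x=\max_{j,p}|\partial_vg_j(x,p)|$. Then there is a measurable function
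$J$ on $\Omega$ with the following properties:\\
$(i)$ $|\det(\ell_1,\dots,\ell_n)|\leq J(x)$ whenever the covectors
$\ell_i$ satisfy $|\ell_i(v)|\leq|v|_x$ for all $v\in\bbR^n$.\\
$(ii)$ $\int_\Omega dx\,J(x)\leq C$, where $C$ depends only on $C_0$ and
the family.
\end{lemma}

\begin{proof}
Define
\begin{equation}\label{A.3}
J(x)=\max_{j_1,\dots,j_n}\ \max_{p_1,\dots,p_n}
\big|\det\big(d_xg_{j_1}(x,p_1),\dots,d_xg_{j_n}(x,p_n)\big)\big|.
\end{equation}
By the separation theorem, every covector bounded by $|\cdot|_x$ lies in
the convex hull of the covectors $\pm d_xg_j(x,p)$. Since the determinant
is multilinear, $(i)$ follows.

To prove $(ii)$, fix $j_1,\dots,j_n$. By (D1), we can choose points
$p_i(x)$ that attain the inner maximum in \eqref{A.3} and depend definably
on $x$ and on the parameters of the family. Outside a null set they are
$C^1$, and
\begin{equation}
(d_xg_{j_i})(x,p_i(x))=d\big[g_{j_i}(x,p_i(x))\big]
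-D_pg_{j_i}(x,p_i(x))\,dp_i(x).
\end{equation}
Expanding the determinant, one finds that it is bounded by a constant times
a finite sum of terms $|\det D\Phi|$. In each term, the components of
$\Phi$ are taken from the functions $g_{j_i}(x,p_i(x))$ and the coordinates
of the $p_i(x)$. These maps $\Phi$ form a definable family, and they send
$\Omega$ into a fixed cube. So $(ii)$ follows from \eqref{A.1}.
\end{proof}

\end{document}
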